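# Exponentially accurate elliptic asymptotics and a convergent Fourier series for the first Painlevé transcendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomura expressed the first correction to Kitaev's elliptic asymptotics for Painlevé I by iterated integrals, with remainder $O(z^{-1-\delta})$ in a strip. We obtain the expansion to all orders, uniformly in sectors, with polynomial coefficients and an exponentially small remainder. In particular we prove Shimomura's conjecture. The expansion follows from an exact result: the tau function is an everywhere convergent Fourier series, whose coefficients are translates of one entire function. We identify this function with the Borel sum of the topological recursion partition function of the Weierstrass curve. Borel summability and convergence were assumptions in earlier work on Iwaki's formal solution.

## 1. Introduction

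### 1.1. Known results

Consider
$$y''=6y^2+x,\qquad H=\tfrac12y'^2-2y^3-xy .$$
A *tau function* of $y$ is an entire function with $\tau'/\tau=H$, so that $y=-(\log\tau)''$. The Stokes multipliers $s_1,\dots,s_5$ of $y$ are normalised as in [Sh]. We assume $s_1s_4\ne0$ and study $|\arg x|<\pi/5$. The other four sectors follow by the symmetry $y(x)\mapsto e^{4\pi i/5}y(e^{2\pi i/5}x)$.

For a cycle $\gamma$ on the curve
$$\mu^2=4\lambda^3+2x\lambda+E,\qquad \Delta:=8x^3+27E^2\neq0, \tag{1}$$
put $\omega_\gamma=\oint_\gamma d\lambda/\mu$, $\eta_\gamma=-\oint_\gamma\lambda\,d\lambda/\mu$ and $\Pi_\gamma=\oint_\gamma\mu\,d\lambda$.

Let $|\phi|<\pi/5$ and $X=e^{i\phi}$. There is a unique $E_\phi$ for which all $\Pi_\gamma$ of the curve $(X,E_\phi)$ are imaginary. This *Boutroux curve* is smooth and depends continuously on $\phi$, and $E_0>0$ [K]. At $\phi=0$ the roots of the cubic are $\lambda_3<0$ and $\lambda_1=\bar\lambda_2$, with $\operatorname{Im}\lambda_1>0$.

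Let $\mathbf a,\mathbf b$ be the cycles over $[\lambda_1,\lambda_2]$ and $[\lambda_2,\lambda_3]$, continued in $\phi$. We orient them by $\operatorname{Im}(\omega_{\mathbf b}/\omega_{\mathbf a})>0$ and, at $\phi=0$, by $\operatorname{Im}\omega_{\mathbf a}<0$. The last condition is a choice of sheet, and the figure in [Sh] appears to show the opposite one. Our proofs work with either choice, and §7 determines the correct one independently.

Let $\wp,\zeta,\Lambda$ be the Weierstrass functions and period lattice of the Boutroux curve. Set
$$z=\tfrac45X(x/X)^{5/4},\qquad v=(x/X)^{-1/2}y,\qquad \mathcal B=z\bigl(2(x/X)^{-3/2}H-E_\phi\bigr).$$
With $\ell_1=\log(is_1)$ and $\ell_2=\log(s_4/s_1)$, set
$$z_0=\frac{\omega_{\mathbf a}\ell_1+\omega_{\mathbf b}\ell_2}{2\pi i},\qquad \zeta_0=\frac{\eta_{\mathbf a}\ell_1+\eta_{\mathbf b}\ell_2}{2\pi i},$$
$$\mathfrak p=\wp(z-z_0),\qquad \beta=\tfrac85X\bigl(\zeta(z-z_0)+\zeta_0\bigr)-\tfrac65E_\phi z .$$
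The functions $\mathfrak p,\beta$ do not depend on the choice of logarithms. By Legendre's relation and (8) below, $\beta$ is the function that [Sh] writes with theta functions.

**Kitaev's theorem** ([K], [KK]; Theorems A and B of [Sh]). *Fix $\phi$, $y$ and $d,\epsilon>0$. For some $\delta>0$, one has $v=\mathfrak p+O(z^{-\delta})$ and $\mathcal B=\beta+O(z^{-\delta})$ as $z\to\infty$ in the region*
$$\operatorname{Re}(z/X)>0,\qquad|\operatorname{Im}(z/X)|\le d,\qquad \operatorname{dist}(z-z_0,\Lambda)\ge\epsilon . \tag{2}$$

Shimomura [Sh] proved $v=\mathfrak p+O(z^{-1})$. Writing $v=\mathfrak p(z+h(z))$, he expressed $h$ by iterated integrals up to $O(z^{-1-\delta})$. He conjectured that $\mathcal B=\beta+O(z^{-1})$, which would determine $h$ up to $O(z^{-2})$. These are the best error estimates I know for this problem.

Related rigorous results include finitely many orders of the Poincaré map in a sector with poles [CCH]. There are also complete expansions for the direct problem, which expresses the monodromy in terms of large initial data or pole parameters [BM], [LJL].

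On the formal side, Iwaki [I], following [EM] and [BLMST], constructed a two-parameter formal tau function as a Fourier series of topological recursion partition functions. He computed its Stokes multipliers conditionally. Borel summability and convergence of the Fourier series are assumed in [IM], and still in the October 2026 paper [IT]. The bound $|F_g|\le C^g(2g)!$ for the free energies is proved in [BEG]. The recent papers [AMNO] and [BS6] treat the zero-parameter solutions.

### 1.2. The complete elliptic expansion

**Theorem 1.** *There are polynomials $V_n,W_n$ in $(\mathfrak p,\mathfrak p',\beta)$, with coefficients depending only on $\phi$, such that the following holds. Let $|\phi|\le\phi_0<\pi/5$, and let $(s_1,s_4)$ lie in a compact subset of $(\mathbb C^*)^2$. Given $d,\epsilon$, there are $C,c>0$ such that*
$$\Bigl|v-\sum_{n<m}\frac{V_n}{z^n}\Bigr|+\Bigl|\mathcal B-\sum_{n<m}\frac{W_n}{z^n}\Bigr|\le\Bigl(\frac{Cm}{|z|}\Bigr)^m \tag{3}$$
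*for all large $z$ in (2) and all integers $1\le m\le c|z|$. Here $V_0=\mathfrak p$ and $W_0=\beta$. With $E=E_\phi$ and $\Delta=8X^3+27E^2$,*
$$-\Delta V_1=\Bigl(\tfrac{15}8\beta^2+\tfrac65X(4X\mathfrak p-3E)\Bigr)\mathfrak p'+(12X\mathfrak p^2-9E\mathfrak p+4X^2)\beta,$$
$$\Delta W_1=\tfrac34(4X\mathfrak p+3E)\beta^2+\tfrac{24}5X^2\beta\mathfrak p'+\tfrac{32}{25}X^3(6\mathfrak p^2+X).$$

Taking $m$ to be a small multiple of $|z|$ gives the error $O(\exp(-c'|x|^{5/4}))$. The case $m=1$ is Shimomura's conjecture. When $z-z_0$ stays away from $\frac12\Lambda$, the case $m=2$ replaces his integrals by a closed formula:
$$h(z)=-\frac1{\Delta z}\Bigl(\frac{15}8\beta^2+\frac{12X\mathfrak p^2-9E\mathfrak p+4X^2}{\mathfrak p'}\,\beta+\frac65X(4X\mathfrak p-3E)\Bigr)+O(z^{-2}).$$
The $\beta^2$ term reproduces the constant $h_0$ of [Sh, Corollary 2.3].

### 1.3. The exact formula

Mark the curve (1) by cycles $A,B$ with $\sigma=\omega_B/\omega_A$ in the upper half-plane, and put
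$$\xi=(a,b)=\frac{1}{2\pi i}(\Pi_A,\Pi_B).$$
Both $(a,b)$ and $(x,a)$ are local coordinates on the space of marked curves. Define
$$\mathcal C=\{\operatorname{Re}a>0,\ \operatorname{Re}b>0\},$$
$$\Omega=\bigcup_{|\alpha|<\pi/2}e^{i\alpha}\mathcal C=\{|\arg a|<\pi,\ |\arg b|<\pi,\ |\arg a-\arg b|<\pi\}.$$
Lemma 3 attaches to each $\xi\in\Omega$ a marked curve $\Sigma(\xi)$, with coefficients $x(\xi),E(\xi)$. For $\xi\in\mathcal C$ its Stokes graph has no saddle trajectory.

Let $F_g$ be the Eynard–Orantin free energies of the marked curve, as in [I, §3]. In particular
$$F_0=\tfrac15xE+\pi iab,\qquad F_1=-\tfrac1{12}\log(\omega_A^6\Delta),$$
where an additive constant in $F_1$ is immaterial. They are holomorphic on the simply connected domain $\Omega$. Near a given $\xi$ we regard them as functions of $(x,a)$. Put $Z_G=\exp\sum_{g=0}^GF_g$.

**Theorem 2.** *There is an entire function $\mathcal Z(x,\nu)$ on $\mathbb C^2$ with the following properties.*

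**(a)** *The series*
$$\tau(x;\nu,\rho)=\sum_{k\in\mathbb Z}e^{2\pi ik\rho}\,\mathcal Z(x,\nu+k) \tag{4}$$
*converges absolutely and locally uniformly on $\mathbb C^3$. It is a tau function of the solution with*
$$s_1=ie^{2\pi i\rho},\qquad s_4=ie^{2\pi i\nu}.$$

**(b)** *Let $K\subset\Omega\cup\{0\}$ be a closed cone, let $\kappa>0$ be sufficiently small, and let $R>0$. There is $c>0$ such that, uniformly for large $\xi=(a,b)\in K$ and $|x-x(\xi)|\le R|\xi|^{-1/5}$, with $G=\lfloor\kappa|\xi|\rfloor$,*
$$\tau(x;a,-b)=\sum_{|k|\le G}e^{-2\pi ikb}Z_G(x,a+k)+O\bigl(e^{-c|\xi|}|Z_G(x,a)|\bigr), \tag{5}$$
$$\mathcal Z(x,a)=Z_G(x,a)\bigl(1+O(e^{-c|\xi|})\bigr). \tag{6}$$

**(c)** *For $\xi\in\mathcal C$, the series $\sum_{g\ge2}\hbar^{2g-2}F_g(\xi)$ is Borel summable in the direction $\hbar>0$. For small $\hbar$ its sum is $\log(\mathcal Z/Z_1)$, evaluated at $(x(\xi/\hbar),a/\hbar)$.*

Estimate (5) holds at the poles of $y$ as well, and it allows exponentially large or small Stokes multipliers. In (4), $\mathcal Z$ is the entire continuation of the Borel-summed partition function. We make no claim about summability of the wave functions of [I], or about uniformity of (3) as $|\phi|\to\pi/5$.

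The proof compares the finite sums (5) at neighbouring points of $\xi+\mathbb Z^2$. They approximate the same solution up to exponentially small errors. These errors can be summed along $\xi+n(1,1)$, and Kitaev's theorem identifies the solution as $n\to\infty$. The use of optimal truncation follows Neishtadt's averaging method [N]. The link between Fourier series and quasi-periodicity in the monodromy is familiar from [ILT] and [LR].

## 2. Preliminaries

### 2.1. Results used

We use Kitaev's theorem, only at $\phi=0$, and the following results.

**(P)** Every solution is meromorphic and has an entire tau function. The map $y\mapsto(s_1,s_4)$ is a bijection from the solutions with $s_1s_4\ne0$ onto $(\mathbb C^*)^2$. It is locally biholomorphic in the Cauchy data at any regular point. See [KK], [FIKN], [PS].

**(I)** [I, Main Theorem (i) and §2.1]. Let $Z=\exp\sum_{g\ge0}\hbar^{2g-2}F_g$. Then $\sum_ke^{2\pi ik\rho/\hbar}Z(x,a+k\hbar)$ solves the bilinear Painlevé I equation formally. That is, with $D$ the Hirota derivative, for each $n\in\mathbb Z$,
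$$\sum_{k+l=n}(\hbar^4D_x^4+2x)\,Z(x,a+k\hbar)\cdot Z(x,a+l\hbar)=0 .$$
After a common exponential factor is removed, this is an identity of power series in $\hbar$ whose coefficients are convergent theta series. Also $\partial_xF_0=E/2$ and $\partial_aF_0=2\pi ib$ [I, §3].

**(G)** [BEG]. On a compact family of smooth marked curves,
$$|F_g|\le CM^{2g}(2g)!\qquad(g\ge2). \tag{7}$$
The main theorem of [BEG] is stated for one curve. Its constants depend only on geometric bounds for the expansion coefficients of the recursion data at the ramification points. By Cauchy's inequalities, these bounds are uniform on compact families.

**(S)** [BrS, §4.5]. Consider quadratic differentials without horizontal saddle trajectories and with a fixed horizontal strip decomposition, having $n$ strips. Each strip is crossed by one saddle connection. The periods of the corresponding $n$ cycles identify this set of differentials with the product of $n$ upper half-planes.

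### 2.2. Periods

We have $\eta_A\omega_B-\eta_B\omega_A=2\pi i$ and
$$d\Pi_\gamma=\tfrac12\omega_\gamma\,dE-\eta_\gamma\,dx,\qquad \Pi_\gamma=\tfrac35E\omega_\gamma-\tfrac45x\eta_\gamma . \tag{8}$$
Therefore
$$\begin{aligned}dx&=\omega_A\,db-\omega_B\,da,&\qquad \tfrac45x&=\omega_Ab-\omega_Ba,\\ \tfrac12dE&=\eta_A\,db-\eta_B\,da,& \tfrac35E&=\eta_Ab-\eta_Ba.\end{aligned} \tag{9}$$
In the coordinates $(x,a)$, with $\chi=\eta_A/\omega_A$, this gives
$$\partial_a^2F_0=2\pi i\sigma,\qquad\partial_a\partial_xF_0=2\pi i/\omega_A,\qquad\partial_x^2F_0=\chi . \tag{10}$$
As functions of $\xi$, the quantities $x$, $E$ and $F_g$ ($g\neq1$) are homogeneous of degrees $\frac45$, $\frac65$ and $2-2g$. Scaling changes $F_1$ by a constant.

Take the base curve $(x,E)=(1,0)$. Let $A$ and $B$ lie over $[0,i/\sqrt2]$ and $[-i/\sqrt2,0]$, oriented so that $\arg a=\pi/4$ and $\arg b=-\pi/4$. Then $\arg\omega_A=\pi/4$, $\arg\omega_B=3\pi/4$ and $\sigma=i$.

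**Lemma 3.** *The local inverse of the period map at the base curve extends to a holomorphic family $\Sigma(\xi)$, $\xi\in\Omega$, of smooth marked curves. For $|\phi|<\pi/5$, the Boutroux curve is $\Sigma(\xi^\phi)$ with $\xi^\phi\in\mathbb R_{>0}^2$, and $\mathbf a=-(A+B)$, $\mathbf b=-B$. The point $\xi^0$ is a positive multiple of $\mathbf e=(1,1)$.*

*Proof.* At the base curve, the two segments are saddle connections of the metric $|\mu\,d\lambda|$. They meet at $0$ with angle $3\pi/2$ on both sides, so their union is a geodesic. Geodesics of a polynomial quadratic differential are determined by their endpoints, so there are no other saddle connections. Neither $\Pi_A$ nor $\Pi_B$ is real. Hence there is no horizontal saddle trajectory, and $A,B$ are the cycles of the two strips.

Now (S) gives the family over $\mathcal C$. The normal form (1) is unique up to a free action of $\mathbb Z/5$, and can be chosen consistently because $\mathcal C$ is simply connected. By homogeneity, $x/a^{4/5}$ and $E/a^{6/5}$ are functions of $b/a\in\mathbb C\setminus(-\infty,0]$. This extends the family to $\Omega$.

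Along $x=1$, $E\ge0$, complex conjugation gives $b=\bar a$ and $\omega_A+\omega_B\in i\mathbb R_{>0}$. By (8), $a+b$ increases with $E$, so this path stays in the family over $\mathcal C$. It contains the Boutroux curve for $\phi=0$, where $a=b>0$. The orientations of §1.1 give the stated relation between the cycles.

The periods $\xi^\phi$ are real and continuous in $\phi$. The set of $\phi$ for which the assertion holds is open. It is also closed: $\pi a$ and $\pi b$ are lengths of arcs joining distinct roots, so they cannot tend to $0$ while the curve tends to a smooth one. ∎

For $\xi=(a,b)\in\mathbb C^2$, let $y_\xi$ be the solution with $s_1=ie^{-2\pi ib}$ and $s_4=ie^{2\pi ia}$. It depends only on $\xi$ modulo $\mathbb Z^2$. Taking $\ell_1=-2\pi i(b+\frac12)$ and $\ell_2=2\pi i(a+b)$ gives
$$z_0=\omega_Ab-\omega_Ba+\tfrac12(\omega_A+\omega_B),\qquad \zeta_0=\eta_Ab-\eta_Ba+\tfrac12(\eta_A+\eta_B), \tag{11}$$
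where $\omega,\eta$ belong to the Boutroux curve.

## 3. Approximate solutions

In this section $\hat\xi=(\hat a,\hat b)$ ranges over a compact subset of $\Omega$. We write $(X,E)$ for the coefficients of $\Sigma(\hat\xi)$. Periods, $\Delta$ and Weierstrass functions refer to this curve. Constants $C,c>0$ may change from line to line.

Define
$$f_G(s,k;\hbar)=\sum_{g=0}^G\hbar^{2g-2}\bigl[F_g(X+\hbar s,\hat a+\hbar k)-F_g(X,\hat a)\bigr]-\hbar^{-1}\bigl(\tfrac12Es+2\pi i\hat bk\bigr).$$
This is holomorphic at $\hbar=0$. By (10), its value there is
$$Q(s,k)=\pi i\sigma k^2+2\pi iks/\omega_A+\tfrac12\chi s^2 .$$
For $n<G$, its $n$th Taylor coefficient is a polynomial in $s,k$ that does not depend on $G$. For $w=(p,q)\in\mathbb C^2$ put
$$e_k=e^{-2\pi ikq+f_G(s,p+k;\hbar)},\qquad S^G=\sum_{|k|\le G}e_k,\qquad S_n=\sum_{k\in\mathbb Z}[\hbar^n]e_k\quad(G>n).$$
The bilinear equation in the variable $s$ is $\mathcal H(S)=0$, where
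$$\mathcal H(S)=SS''''-4S'S'''+3S''^2+(X+\hbar s)S^2 .$$
It is invariant under multiplication of $S$ by the exponential of an affine function. Substitute $(x,a)=(X+\hbar s,\hat a+\hbar p)$ in (I), remove such factors, multiply by $e^{-2\pi inq}$ and sum over $n$. This gives the formal identity
$$\mathcal H\Bigl(\sum_{n\ge0}S_n\hbar^n\Bigr)=0 . \tag{12}$$

**Lemma 4.** *There is $r>0$ with the following property. Fix $R$, and let $|s|,|w|\le R$. Let $\hbar\in\mathbb C$ be small, with $G|\hbar|$ in a compact subinterval of $(0,r/10]$. Then:*

1. *$|e_k|\le Ce^{-ck^2}$ for $|k|\le2G$.*
2. *$|S_n|\le C((n+1)/r)^n$ for all $n$, and $|S^G-\sum_{n<m}S_n\hbar^n|\le(Cm|\hbar|)^m$ for $1\le m\le G$.*
3. *$\mathcal H(S^G)=O(e^{-c/|\hbar|})$.*

*Proof.* We first treat $G$ and $\hbar$ as independent. The $F_g$ are holomorphic on a bidisc of fixed size about $(X,\hat a)$. By (7), for small $r$,
$$|\hbar|^{2g-2}\bigl(|F_g|+|\nabla F_g|\bigr)\le C2^{-g}\qquad(1\le g\le G,\ |\hbar|\le r/G). \tag{13}$$
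Let $G$ be large and $|\hbar|\le r/\max(G,|k|)$. Taylor's formula gives
$$|f_G(s,p+k;\hbar)-Q(s,p+k)|\le C_0|\hbar|(1+|s|+|p+k|)^3\le2C_0r(1+2R+|k|)^2,$$
with $C_0$ independent of $R$, $G$ and small $r$. Since $\operatorname{Im}\sigma$ is bounded below, we can fix $r$ so that
$$|e_k|\le Ce^{-ck^2}\qquad\text{for }|\hbar|\le r/\max(G,|k|). \tag{14}$$
This proves assertion 1, and shows that $S^G$ is bounded on $|\hbar|\le r/G$.

For $n<G$, Cauchy's inequality and (14) give
$$(r/G)^n\,\bigl|S_n-[\hbar^n]S^G\bigr|\le C\sum_{|k|>G}e^{-ck^2}(|k|/G)^G\le C\sum_{|k|>G}e^{-ck^2+|k|}\le Ce^{-c'G^2}.$$
Hence $|S_n|\le C(G/r)^n$ for every large $G>n$. Taking $G=n+1$ for large $n$ proves the bound on $S_n$.

Now set
$$\tilde S=S^G+\sum_{n<G}\bigl(S_n-[\hbar^n]S^G\bigr)\hbar^n .$$
On $|\hbar|\le r/G$ this function is bounded, and $\tilde S-S^G=O(Ge^{-c'G^2})$. The same holds for $s$-derivatives, by using $R+1$ in place of $R$. The first $G$ Taylor coefficients of $\tilde S$ are the $S_n$. By (12), $\mathcal H(\tilde S)$ therefore vanishes to order $G$ at $\hbar=0$. Cauchy's inequality gives, for $|\hbar|\le r/(2G)$,
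$$\mathcal H(S^G)=O(2^{-G}),\qquad S^G-\sum_{n<G}S_n\hbar^n=O(2^{-G}).$$
The first estimate is assertion 3. The second gives assertion 2, because the majorants $((n+1)|\hbar|/r)^n$ decrease geometrically for $n\le G$, and $e^{-c/|\hbar|}\le(m|\hbar|/c)^m$. ∎

### The first two coefficients

With $\vartheta(t)=\sum_ke^{\pi i\sigma k^2+2\pi ikt}$, we have
$$S_0=e^{Q(s,p)}\,\vartheta(s/\omega_A+\sigma p-q).$$
Put $u=\omega_Bp-\omega_Aq-\frac12(\omega_A+\omega_B)$. The zeros of $S_0$ are simple, and occur where $s+u$ is a period. The usual relation between $\vartheta$ and $\zeta$, with Legendre's relation, gives
$$N:=S_0'/S_0=\zeta(s+u)+\eta_Aq-\eta_Bp+\tfrac12(\eta_A+\eta_B). \tag{15}$$
Thus $N'=-\wp$, where $\wp=\wp(s+u)$.

To find $S_1$ we use the Picard–Fuchs equations in the variables $(x,E)$:
$$\Delta\,\partial_E\omega=6x\eta-\tfrac92E\omega,\qquad \Delta\,\partial_E\eta=x^2\omega+\tfrac92E\eta,\qquad\partial_x\omega=-2\partial_E\eta,\qquad\partial_x\eta=\tfrac x3\partial_E\omega .$$
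By (8), $\partial_a=(4\pi i/\omega_A)\partial_E$ and $\partial_x|_a=\partial_x|_E+2\chi\partial_E$. Differentiate (10) and $F_1$, and write $t=\partial_sQ$. The result is
$$\Delta\,[\hbar^1]f_G=-2X(t^3+3\chi t)+\tfrac92Es(t^2+\chi)+(X^2s^2-\tfrac92E)t-\tfrac14XEs^3-X^2s .$$
The first three $s$-derivatives of $e^Q$ are $te^Q$, $(t^2+\chi)e^Q$ and $(t^3+3\chi t)e^Q$. So $L=S_1/S_0$ satisfies
$$\Delta L=-2X(N^3-3N\wp-\wp')+\tfrac92Es(N^2-\wp)+(X^2s^2-\tfrac92E)N-\tfrac14XEs^3-X^2s .$$
Put $\Gamma=6XN^2+6X\wp-\frac92E$. Using $\wp''=6\wp^2+X$, we obtain at $s=0$
$$\begin{aligned}\Delta L'&=(6X\wp+\tfrac92E)N^2+6XN\wp'+6X\wp^2+X^2,\\ \Delta L''&=\Gamma\wp'+(24X\wp^2-18E\wp+8X^2)N,\\ \Delta L'''&=\Gamma\wp''+(36X\wp-27E)N\wp'.\end{aligned} \tag{16}$$
Since $(24X\wp^2-18E\wp+8X^2)\wp''-(36X\wp-27E)\wp'^2=\Delta$, it follows that
$$\wp''L''-\wp'L'''=N\qquad\text{at }s=0. \tag{17}$$

## 4. From approximate to exact solutions

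Fix a closed cone $K\subset\Omega\cup\{0\}$. Each $e^{i\alpha}\mathcal C$ with $|\alpha|<\pi/2$ is a convex cone containing $\mathbf e$. We may therefore enlarge $K$ so that it contains a neighbourhood of $\mathbf e$ and satisfies $K+\mathbb R_{\ge0}\mathbf e=K$. Since $-\mathbf e\notin K$,
$$|\xi+n\mathbf e|\ge c(|\xi|+n)\qquad(\xi\in K,\ n\ge0). \tag{18}$$
Bounded translates of large points of $K$ lie in a slightly larger closed cone, and we choose all constants for that cone.

For large $\xi=(a,b)\in K$ put
$$\hbar=1/|\xi|,\qquad\hat\xi=\hbar\xi,\qquad x=x(\xi)+\hbar^{1/5}s,\qquad G=\lfloor\kappa|\xi|\rfloor,$$
where $\kappa<r/10$. Let $T_\xi(x)$ be the finite sum in (5). For bounded $w=(p,q)$, using the same $G$, homogeneity gives
$$T_{\xi+w}(x)=e^{2\pi ipb}M_\xi(x)\,S^G(s;w,\hbar),\qquad M_\xi(x)=Z_G(x(\xi),a)\,e^{E(\xi)(x-x(\xi))/2}. \tag{19}$$
For bounded $s$, the prefactor is comparable in modulus to $Z_G(x,a+p)$. Also $x(\xi+w)$ corresponds to a bounded value of $s$.

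Call a quantity *negligible* if it is $O(e^{-c|\xi|})$ uniformly in $K$. Write $U\approx T_\xi$ if $(U-T_\xi)/Z_G(x,a)$ is negligible on every fixed disc $|s|\le R$.

By (13) and Lemma 4(1), changing $G$ by a bounded amount, or decreasing $\kappa$, does not change $T_\xi$ up to $\approx$. Shifting the summation index then shows that, for bounded integers $m,n$,
$$e^{-2\pi imb}\,T_{\xi+(m,n)}\approx T_\xi . \tag{20}$$

For a function $U$ with $U(x(\xi))\neq0$, put $Y=-\partial_s^2\log U$ and
$$j_\xi(U)=\Bigl(Y,\ Y',\ \frac{Y'^2-4Y^3-2XY-E}{2\hbar}\Bigr)\Big|_{s=0},$$
where $(X,E)$ belongs to $\hat\xi$. For a solution $y$, let $j_\xi(y)$ denote $j_\xi$ of its tau function:
$$j_\xi(y)=\bigl(\hbar^{2/5}y,\ \hbar^{3/5}y',\ \hbar^{1/5}(H-\tfrac12E(\xi))\bigr)\big|_{x=x(\xi)} .$$
For $w$ in a small fixed ball, $S_0$ is bounded away from $0$ near $s=0$. Lemma 4(2) with $m=2$ gives $Y=\wp-\hbar L''+O(\hbar^2)$ for $U=T_{\xi+w}$. By (17),
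$$j_\xi(T_{\xi+w})=\bigl(\wp(u),\ \wp'(u),\ N(0)\bigr)+O(\hbar). \tag{21}$$
With $G$ held fixed, the left side is holomorphic in $w$.

**Lemma 5.** *There is $r_0>0$ such that the following hold for large $\xi\in K$, $|w|\le r_0$ and any solution $y$.*

1. *If $|j_\xi(y)-j_\xi(T_{\xi+w})|\le\delta\le r_0$, then $j_\xi(y)=j_\xi(T_{\xi+w'})$ for some $w'$ with $|w'-w|\le C\delta$.*
2. *If $j_\xi(y)=j_\xi(T_{\xi+w})$, then $y=-(\log U)''$ for an entire function $U\approx T_{\xi+w}$.*

*Proof.* 1. By (15) and Legendre's relation, the map $w\mapsto(\wp'(u),N(0))$ has Jacobian $2\pi i\,\wp''(u)$. At $w=0$ the point $u$ is a half-period, so this is bounded away from $0$. By (21) and the inverse function theorem, we can match the last two entries of $j_\xi$ with $|w'-w|\le C\delta$.

The two first entries then give the same value of $4Y^3+2XY+E$. Both are close to the same simple root of this cubic, so they coincide.

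2. Multiply a tau function of $y$ by the exponential of an affine function so that the product $U$ has the same value and derivative as $T_{\xi+w}$ at $s=0$. By hypothesis, their 3-jets then agree. The entire function $S=U/(e^{2\pi ipb}M_\xi)$ solves $\mathcal H(S)=0$. Where $S\neq0$ this is the regular equation
$$S''''=(4S'S'''-3S''^2)/S-(X+\hbar s)S .$$

Given $R$, choose an integer $l$ such that the parallelogram with vertices $\pm l\omega_A\pm l\omega_B$ contains $|s|\le R$. For small $r_0$, its boundary and the segment $[0,l\omega_A]$ stay a fixed distance from the zeros of $S_0$.

On these paths $S^G$ is bounded away from $0$ and has bounded derivatives. By Lemma 4(3), it solves the displayed equation up to a negligible term. The paths have bounded length, so Gronwall's inequality shows that $S-S^G$ is negligible on them. The maximum principle extends this to the interior. ∎

**Proposition 6.** *For large $\xi\in K$ there is an entire function $U_\xi\approx T_\xi$ with $y_\xi=-(\log U_\xi)''$.*

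*Proof.* Fix $\xi$. Put $y=y_\xi$ and $\xi_n=(a_n,b_n)=\xi+n\mathbf e$.

*Step 1: $j_{\xi_n}(y)-j_{\xi_n}(T_{\xi_n})\to0$.* In this step the periods are those of $\Sigma(\xi^0)$. Consider the functions
$$z=\tfrac45x(\xi)^{5/4},\qquad \Psi=z\,\bigl(E(\xi)x(\xi)^{-3/2}-E_0\bigr)$$
near the ray through $\mathbf e$. They are homogeneous of degree one. Since $\xi_n=n\mathbf e+O(1)$, their values at $\xi_n$ equal their differentials at $\xi^0$ applied to $\xi_n$, up to $O(1/n)$. By (9),
$$z_n=\omega_Ab_n-\omega_Ba_n+O(1/n),\qquad \Psi(\xi_n)=\tfrac85(\eta_Ab_n-\eta_Ba_n)-\tfrac65E_0z_n+O(1/n).$$
Also $\omega_A-\omega_B>0$ by (9), so $\operatorname{Re}z_n\to+\infty$ and $\operatorname{Im}z_n$ is bounded.

Use (11) with the representative $\xi_n$. It gives
$$z_n-z_0=-\tfrac12(\omega_A+\omega_B)+O(1/n),\qquad\beta(z_n)=\Psi(\xi_n)+O(1/n).$$
Thus Kitaev's theorem applies at $z_n$. It shows that
$$v(z_n)\to\wp\bigl(\tfrac12(\omega_A+\omega_B)\bigr),\qquad \mathcal B(z_n)-\Psi(\xi_n)\to0 .$$
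After rescaling, the first limit says that the first entry of $j_{\xi_n}(y)$ tends to the root of the cubic appearing in (21) at $w=0$. The second says that the third entry tends to $0$. The relation between the three entries forces the second to tend to $0$ as well. Since $\wp'(u)=N(0)=0$ at $w=0$, Step 1 follows from (21).

*Step 2: one step backwards.* Suppose that $j_{\xi_{n+1}}(y)=j_{\xi_{n+1}}(T_{\xi_{n+1}+w})$ with $|w|\le r_0$. By Lemma 5(2) and (20), $y=-(\log U)''$ with $U\approx T_{\xi_n+w}$. Hence
$$j_{\xi_n}(y)-j_{\xi_n}(T_{\xi_n+w})=O(e^{-c|\xi_n|}),$$
where the factor $1/\hbar$ in the third entry is absorbed by decreasing $c$. By Lemma 5(1), $j_{\xi_n}(y)=j_{\xi_n}(T_{\xi_n+w'})$ for some $w'$ with $|w'-w|\le Ce^{-c|\xi_n|}$. These constants do not depend on $\xi$ or $n$.

*Step 3: summation.* By (18), $\sum_{n\ge0}Ce^{-c|\xi_n|}$ is negligible, and so is less than $r_0/2$. By Step 1 and Lemma 5(1), for some large $n$ we have $j_{\xi_n}(y)=j_{\xi_n}(T_{\xi_n+w_n})$ with $|w_n|\le e^{-|\xi|}<r_0/2$.

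Apply Step 2 $n$ times. The parameter stays in $|w|\le r_0$, and we reach $j_\xi(y)=j_\xi(T_{\xi+w_0})$ with $w_0$ negligible. The index $n$ may depend on $\xi$, but the bound on $w_0$ is uniform. So no uniformity in Kitaev's theorem is needed.

By Cauchy's inequality in $w$, the difference $S^G(s;w_0,\hbar)-S^G(s;0,\hbar)$ is negligible. Lemma 5(2) and (19) now give $U_\xi$. ∎

## 5. Proof of Theorem 2

**Normalisation.** For bounded integers $m,n$, the functions $e^{-2\pi imb}U_{\xi+(m,n)}$ and $U_\xi$ belong to the same solution. Therefore
$$e^{-2\pi imb}\,U_{\xi+(m,n)}=e^{l(x)}U_\xi \tag{22}$$
with $l$ affine. By (20), $e^l-1$ is negligible on a small fixed disc about $s=0$. Passing from $s$ to $x$ costs only a power of $|\xi|$. So, for a suitable branch, both coefficients of $l$ are negligible.

For any $\xi\in\mathbb C^2$, the points $\xi_n=\xi+n\mathbf e$ eventually lie in $K$. By (22), the limit
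$$\tau_\xi=\lim_{n\to\infty}e^{-2\pi inb}\,U_{\xi_n}$$
exists locally uniformly in $x$, is not identically zero, and satisfies $y_\xi=-(\log\tau_\xi)''$. The argument for (22) also shows that the limit does not depend on the choices of $K$, $\kappa$ or $U_{\xi_n}$. From (22) and (18) we obtain
$$\tau_{\xi+(m,n)}=e^{2\pi imb}\tau_\xi\quad(\xi\in\mathbb C^2),\qquad\tau_\xi\approx T_\xi\quad(\xi\in K\text{ large}). \tag{23}$$

The difference $\tau_\xi'/\tau_\xi-H$ is constant in $x$, since $H'=-y$. Evaluate it at $x(\xi_n)$, with $\hbar=1/|\xi_n|$. By (19), (21) and (23), both $\tau_\xi'/\tau_\xi$ and $H$ equal $\frac12E(\xi_n)+O(\hbar^{4/5})$ there. The constant is therefore zero, and $\tau_\xi$ is a tau function.

**Holomorphy.** Near a given $\xi$, choose a point $x_*$ that is not a pole. Let $\tilde\tau_\xi$ be the tau function with $\tilde\tau_\xi(x_*)=1$. It is jointly holomorphic in $(x,\xi)$, by (P), holomorphic dependence along paths avoiding the poles, and Cauchy's formula.

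Write $\tau_\xi=\gamma(\xi)\tilde\tau_\xi$. By (23), locally uniformly in $\xi$,
$$\frac{e^{-2\pi inb}\,T_{\xi_n}(x(\xi_n))}{\tilde\tau_\xi(x(\xi_n))}=\gamma(\xi)\bigl(1+O(e^{-cn})\bigr).$$
For each $n$ we may take $G$ locally independent of $\xi$, and then the left side is holomorphic. Hence $\gamma$ is holomorphic, and $\tau_\xi(x)$ is entire on $\mathbb C^3$.

**Proof of (a) and (b).** Put $\tau(x;\nu,\rho)=\tau_{(\nu,-\rho)}(x)$. By (23), this entire function is $1$-periodic in $\rho$, and
$$\tau(x;\nu+1,\rho)=e^{-2\pi i\rho}\tau(x;\nu,\rho).$$
Its Fourier series $\sum_kc_k(x,\nu)e^{2\pi ik\rho}$ converges absolutely and locally uniformly. The coefficients are entire and satisfy $c_k(x,\nu+1)=c_{k+1}(x,\nu)$. Setting $\mathcal Z=c_0$ proves (a).

Estimate (5) is the second part of (23). Apply it at $\xi+(0,q)$ and integrate over $0\le q\le1$. The left side gives $\mathcal Z(x,a)$, and only the term $k=0$ survives in the sum. This proves (6).

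**Proof of (c).** Let $\xi\in\mathcal C$. For small $\delta>0$, the points $\xi/\hbar$ with $|\arg\hbar|\le\pi/2+\delta$ lie in a closed cone in $\Omega\cup\{0\}$. By (6), $\Phi(\hbar)=\log(\mathcal Z/Z_1)$, evaluated at $\xi/\hbar$, is holomorphic for small $\hbar$ in this sector. Moreover
$$\Phi(\hbar)=\sum_{g=2}^G\hbar^{2g-2}F_g(\xi)+O(e^{-c/|\hbar|}),\qquad G=\lfloor\kappa|\xi|/|\hbar|\rfloor .$$
We claim that, for all $n\ge2$,
$$\Bigl|\Phi(\hbar)-\sum_{2\le g<n}\hbar^{2g-2}F_g(\xi)\Bigr|\le C^n(2n)!\,|\hbar|^{2n-2}. \tag{24}$$
The exponential error is at most $C(2n-2)!\,(|\hbar|/c)^{2n-2}$. It remains to bound the terms between $n$ and $G$.

- If $n\le G$ and $\kappa$ is small, the majorants from (7) decrease geometrically for $n\le g\le G$. Their sum is bounded by a multiple of the first.
- If $n>G$, then $1/|\hbar|\le Cn$. Each term with $G<g<n$ is at most $CM^{2g}(2n)^{2g}(Cn)^{2n-2g}|\hbar|^{2n-2}$, and Stirling's formula applies.

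This proves (24), which is a Gevrey-1 expansion in a sector of opening greater than $\pi$. By Watson's theorem [H, §8.11], the series is Borel summable with sum $\Phi$. ∎

## 6. Proof of Theorem 1

Take $\hat\xi=\xi^\phi$, $\hbar=4X/(5z)$ and $\xi=\hat\xi/\hbar$. Then $x=x(\xi)$. Since $\xi^\phi$ is real, $\operatorname{Im}\xi$ is bounded in the region (2). We can therefore write $y=y_{\xi+w}$ with $w=(p,q)$ bounded, uniformly in all the parameters of the theorem.

By (9), $\xi$ contributes $z$ to $z_0$ in (11), and $3Ez/(4X)$ to $\zeta_0$. Comparing with (15), we find at $s=0$
$$u=z-z_0,\qquad\wp=\mathfrak p,\qquad\wp'=\mathfrak p',\qquad N=\frac{5\beta}{8X}. \tag{25}$$

Formula (19) holds for this complex $\hbar$ by homogeneity, since $\arg\hbar\to0$. Put $S=\tau_{\xi+w}/(e^{2\pi ipb}M_\xi)$. Then, exactly,
$$v=-\partial_s^2\log S\big|_{s=0},\qquad\mathcal B=\tfrac85X\,\partial_s\log S\big|_{s=0}. \tag{26}$$
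By (5) and Lemma 4(2), for $|s|\le\epsilon/2$ and $1\le m\le c/|\hbar|$,
$$\Bigl|S-\sum_{n<m}S_n\hbar^n\Bigr|\le(Cm|\hbar|)^m .$$
On this disc $S_0$ is bounded away from $0$, by (2) and (25).

Define $L_n$ by the formal identity $\sum_{n\ge1}L_n\hbar^n=\log\sum_{n\ge0}(S_n/S_0)\hbar^n$. By Lemma 4(2), the polynomial $P(t)=\sum_{n<m}(S_n/S_0)t^n$ satisfies $|P-1|\le\frac12$ on $|t|\le c_1/m$, for a small fixed $c_1$. The Taylor coefficients of $\log P$ of orders $1\le n<m$ are the $L_n$. Cauchy's inequality for $\log P$ gives, after decreasing $c$,
$$\Bigl|\log(S/S_0)-\sum_{1\le n<m}L_n\hbar^n\Bigr|\le(Cm|\hbar|)^m .$$
Differentiate in $s$, using Cauchy's inequality again, and insert the result in (26). This proves (3), with
$$V_n=-\bigl(\tfrac45X\bigr)^nL_n''(0),\qquad W_n=\tfrac85X\bigl(\tfrac45X\bigr)^nL_n'(0)\qquad(n\ge1).$$

It remains to see that these are polynomials. The $k$th summand of $S_n$ is that of $S_0$ times a polynomial in $s$ and $p+k$, with coefficients depending only on $\phi$. On the summands of $S_0$, multiplication by $p+k$ is the operator $\frac{\omega_A}{2\pi i}(\partial_s-\chi s)$. Hence $S_n/S_0$, and so $L_n$, lies in $\mathbb C[s,N,\wp,\wp']$. This ring is closed under $\partial_s$. By (25), $V_n$ and $W_n$ are polynomials in $\mathfrak p,\mathfrak p',\beta$.

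Finally $L_1=L$, so (16) and (25) give the stated $V_1$ and $W_1$. ∎

## 7. The orientation of the cycles

Suppose that Kitaev's theorem held with both $\mathbf a$ and $\mathbf b$ reversed. Then (11) would hold with $y_\xi$ defined by $s_1=ie^{2\pi ib}$ and $s_4=ie^{-2\pi ia}$. Sections 3–6 would apply unchanged, except for the signs of the two exponents giving $s_1,s_4$ in Theorem 2(a). We show that this alternative is impossible.

Rescale the path $x=1$, $E\ge0$ in Lemma 3 and let $E\to\infty$. We reach the curve $(x,E)=(0,1)$. There $b=\bar a$, and $a+b>0$ by (8), so its period vector lies in $\mathcal C$. By (9), $b/a=\sigma$, so $\operatorname{Im}b>0$.

Let $\xi\to\infty$ along this ray. By (5) and Rouché's theorem, $y_\xi$ has a pole $x_p\to0$. The constant term of $2H$ at this pole is
$$E_p=\frac{\tau_\xi''(x_p)}{\tau_\xi'(x_p)}=E(\xi)+O(|\xi|^{1/5}),\qquad E(\xi)\to+\infty .$$
Up to constant normalisation, the Stokes multipliers of the solution are those of
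$$\psi''=(4\lambda^3+2x_p\lambda+E_p)\psi,$$
with $s_k$ attached to the direction $\arg\lambda=2\pi k/5$ [M]. For bounded $x_p$, Sibuya's asymptotics [Si] give
$$\log s_1\sim C\,(e^{-\pi i/5}E_p)^{5/6},\qquad C>0 .$$
So $|s_1|\to\infty$. Since $\operatorname{Im}b\to+\infty$, this agrees with $s_1=ie^{-2\pi ib}$ and contradicts $s_1=ie^{2\pi ib}$.
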